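\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defff}[Thm]{Definition}
\newtheorem{ex}[Thm]{Example}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hs}{\mathfrak{h}^*}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\hf}{{\frac12}}

\begin{document}

\title[A short proof of the partition algorithm]{A short proof of the partition
algorithm for annihilator varieties of highest weight modules}
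\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L(\lambda)$ be a simple highest weight module over a complex simple Lie
algebra of classical type. By a theorem of Joseph, its annihilator variety is the
closure of one nilpotent orbit. Bai, Ma and Wang computed this orbit from
Robinson--Schensted shapes by a bipartition algorithm and a partition algorithm.
We give a short proof of both algorithms, for every $\lambda$ and including the
numeral of a very even orbit. The proof reads the orbit from a single polynomial
and treats types $B$, $C$ and $D$ together. It needs neither the formulas for
$j$-induction from products of Weyl groups nor Sommers duality. It also gives a
form of the algorithm without symbols or collapses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complex simple Lie algebra $\fg$, a Cartan subalgebra $\mathfrak h$ and a
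set of positive roots with half sum $\rho$. For $\lambda\in\hs$, write
$L(\lambda)$ for the simple module of highest weight $\lambda-\rho$. The zero set
of $\operatorname{gr}\Ann L(\lambda)$ in $\fg^*$ is the \emph{annihilator variety}
$V(\Ann L(\lambda))$. It is the closure of a single nilpotent orbit
$\cO(\lambda)$, by Borho--Brylinski \cite{BB} in the integral case and by Joseph
\cite{Jo} in general. Joseph showed that the Springer representation of
$\cO(\lambda)$ is $j$-induced from a special representation of the integral Weyl
group. For classical $\fg$, Barbasch--Vogan \cite{BV} described these special
representations by the Robinson--Schensted algorithm.

Bai, Ma and Wang \cite{BMW} turned these results into explicit algorithms for
$\cO(\lambda)$. Their proof computes the $j$-induction in stages, one type at a
time. It then sorts the columns of each partition by parity, and applies two
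lemmas of Sommers \cite[Lemmas 8 and 9]{So} and a result on metaplectic partitions
\cite[Proposition 8.3]{BMSZ}. Recently Bai, Jiang and Luan \cite{BJL} gave a
second proof of the partition algorithm. Following \cite{BGWX}, they pass to a
pseudo-Levi subgroup of the Langlands dual group and apply Sommers duality.

In this paper we start from the same facts as both earlier proofs: Joseph's
theorem, the explicit Springer correspondence and the description of two-sided
cells. None of the other results just mentioned is used, and neither is any result
of \cite{BMW}. We attach to a partition its \emph{half}, obtained essentially by
dividing its partial sums by $2$, and argue in three steps.
\begin{enumerate}
\item In the lowest degree realization of a Springer representation, the half of
the partition of the orbit counts how often each exponent occurs in a monomial.
Joseph's theorem multiplies polynomials in disjoint sets of variables, so these
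counts add.
\item The partitions in the algorithm leave their remainders in rows of opposite
parity. So the sum of their halves is the half of their sum.
\item A partition of type $X$ is the $X$-collapse of every partition with the same
half.
\end{enumerate}
The numeral of a very even orbit is then given by the number of sign changes in
the same product of polynomials.

\subsection{Partition algorithm for type $A$}

We write $\lambda=(\lambda_1,\dots,\lambda_n)$ in the standard basis
$\varepsilon_1,\dots,\varepsilon_n$. For a sequence $x$ with entries in one coset
of $\mathbb Z$, let $p(x)$ be the shape of its Robinson--Schensted insertion
tableau, whose rows increase weakly. Partitions are added row by row. Thus
$\bd+\bff$ is the union of the columns of $\bd$ and $\bff$, written
$\bd\stackrel{c}{\sqcup}\bff$ in \cite{BMW}. The transpose of $\bd$ is $\bd^*$.

\begin{Thm}[{\cite[\S1.1]{BMW}}]\label{thmA}
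Let $\fg=\mathfrak{sl}(n,\mathbb C)$ and $\lambda\in\hs$. Split $\lambda$ into
subsequences $\lambda_{Y_1},\dots,\lambda_{Y_m}$ according to the classes of its
entries modulo $\mathbb Z$. Then the partition of $\cO(\lambda)$ is
$\sum_i p(\lambda_{Y_i})$.
\end{Thm}

\subsection{Bipartition algorithm}

Now let $\fg$ be $\mathfrak{so}(2n+1,\mathbb C)$, $\mathfrak{sp}(n,\mathbb C)$ or
$\mathfrak{so}(2n,\mathbb C)$, of type $X=B$, $C$ or $D$ and rank $n$. Put $X'=B$
if $X=B$, and $X'=D$ otherwise. Split $\lambda$ into subsequences, placing two
entries together when their sum or their difference is an integer. The integers
form $\lambda_{(0)}$ and the entries in $\hf+\mathbb Z$ form $\lambda_{(\hf)}$;
either may be empty. Call the other subsequences
$\lambda_{Y_1},\dots,\lambda_{Y_m}$.

For $x=(x_1,\dots,x_a)$ put $x^-=(x_1,\dots,x_a,-x_a,\dots,-x_1)$. For
$x=\lambda_{Y_i}$, let $y_1,\dots,y_l$ be the entries of $x$ in $x_1+\mathbb Z$
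and $z_1,\dots,z_\nu$ the remaining ones, both in their original order. Put
$\tilde x=(y_1,\dots,y_l,-z_\nu,\dots,-z_1)$ and $\nu(x)=\nu$. The algorithms
start from the shapes
\[
\bq_0=p(\lambda_{(0)}^-),\qquad \bq_\hf=p(\lambda_{(\hf)}^-),\qquad
\bp_i=p(\tilde\lambda_{Y_i})\quad(1\le i\le m).
\]
By means of symbols, a shape $\bq=p(x^-)$ determines a special partition
$H_X(\bq)$ of type $X$, and a partition of type $X$ determines a bipartition; see
\S\ref{sec:symbols}. In type $D$ we list the larger member of a bipartition first.
Set
\[
\bp_0=H_X(\bq_0),\qquad \bb=H_{X'}(\bq_\hf),\qquad
\bp_\hf=\begin{cases}H_C(\bq_\hf)&\text{if }X=B,\\
((\bb^*)_D)^*&\text{if }X=C,D.\end{cases}
\]
The subscript $D$ denotes the collapse, and $((\bb^*)_D)^*$ is the
\emph{metaplectic special} partition attached to $\bb$. If $X=B$ and
$\lambda_{(0)}$ is empty, then $\bp_0=[1]$.

\begin{Thm}[{\cite[\S1.2]{BMW}}]\label{thmBip}
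Let $\lambda\in\hs$. Let $(\alpha^0,\beta^0)$ be the bipartition of $\bp_0$ in
type $X$. Let $(\alpha^\hf,\beta^\hf)$ be the bipartition of $\bb$ in type $X'$;
it is also the bipartition of $\bp_\hf$ in type $C$. For $1\le i\le m$, let
$\alpha^i$ and $\beta^i$ consist of the odd-numbered and the even-numbered rows of
$\bp_i$. Then the bipartition of $\cO(\lambda)$ is
\[
\Big(\alpha^0+\alpha^\hf+\sum_{i=1}^m\alpha^i,\quad
\beta^0+\beta^\hf+\sum_{i=1}^m\beta^i\Big).
\]
\end{Thm}

\subsection{Partition algorithm}

\begin{Thm}[{\cite[\S1.3]{BMW}}]\label{thmPart}
For every $\lambda\in\hs$, the partition of $\cO(\lambda)$ is the $X$-collapse
$\bp_\lambda$ of
\[
\bd_\lambda=\bp_0+\bp_\hf+2\bp_1+\dots+2\bp_m .
\]
Suppose that $X=D$ and $\bp_\lambda$ is very even. Then every nonempty partition
among $\bp_0,\bp_\hf,2\bp_1,\dots,2\bp_m$ is very even. If $k(\lambda)$ of them
carry the numeral $\mathrm{II}$, then $\cO(\lambda)$ has numeral $\mathrm I$ for
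even $k(\lambda)$ and $\mathrm{II}$ for odd $k(\lambda)$.
\end{Thm}

The numerals are assigned as in \cite{BMW}. The partitions $\bp_0$ and $\bp_\hf$
carry those of $\cO(\lambda_{(0)})$ and $\cO(\lambda_{(\hf)})$, where each
subsequence is viewed as an integral weight of type $D$. The partition $2\bp_i$
carries II exactly when $\nu(\lambda_{Y_i})$ is odd.

The proof also shortens the algorithm. For a partition $\bq$, let $q^X_k$ be the
number of boxes $(k,l)$ in row $k$ with $k+l$ odd if $X=B,C$, and with $k+l$ even
if $X=D$. So $\bq^X=(q^X_1,q^X_2,\dots)$ counts the boxes in the rows of a hollow
diagram of \cite{BXX}. Throughout the paper,
\[
\epsilon=1,\ 0,\ -1\qquad\text{for}\qquad X=B,\ C,\ D\quad\text{respectively}.
\]

\begin{Thm}\label{thmHollow}
Let $\bc=\bq_0^X+\bq_\hf^{X'}+\bp_1+\dots+\bp_m$ and
$e_k=2c_k+(-1)^{k-1}\epsilon$ for $k\ge1$. Whenever $e_k<e_{k+1}$, replace both
terms by their mean. These pairs do not overlap, and the resulting sequence is
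$\bp_\lambda$.
\end{Thm}

\begin{ex}
The introduction of \cite{BMW} treats a weight of $\mathfrak{sp}(15,\mathbb C)$
with $\bq_0=[5,4,3,3,2,1]$, $\bq_\hf=[3,1,1,1]$ and $\bp_1=[2,1]$. Here
\[
\bc=(2,2,1,2,1,1)+(2,0,1)+(2,1)=(6,3,2,2,1,1).
\]
No averaging is needed, and $\bp_\lambda=2\bc=[12,6,4,4,2,2]$, as found there.
\end{ex}

Several ingredients have precedents. Lusztig expressed $j$-induction as an
addition of sequences \cite[\S\S3--6]{Lu09}, and Waldspurger's endoscopic
induction \cite[XI.6]{Wa} is another row-by-row rule for combining two special
partitions. For partitions of type $B$ or $C$, the half is the interleaved
bipartition used by Achar, Henderson and Sommers \cite[\S2]{AHS}. The averaging
rule in Theorem \ref{thmHollow} and the concavity argument in Lemma
\ref{collapse} come from their paper, and that lemma takes the place of
\cite[Lemma 9]{So}. What we add is to define the half of an arbitrary partition by
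one formula for all three types, and to compute it both from exponents and from
the sum $\bd_\lambda$.

The paper is arranged as follows. All quoted results are collected in
\S\ref{sec:pre}. We study exponents of polynomials in \S\ref{sec:content} and
halves of partitions in \S\ref{sec:half}. Theorems \ref{thmA}--\ref{thmPart} are
proved in \S\ref{sec:proof}, and Theorem \ref{thmHollow} in \S\ref{sec:hollow}.

\section{Notation and preliminary results}\label{sec:pre}

\subsection{Partitions and nilpotent orbits}\label{sec:orbits}

Partitions are padded with infinitely many zeros. For an integer sequence $\bc$
put $s_k(\bc)=c_1+\dots+c_k$ and $s_0(\bc)=0$. We write $\bc\le\bc'$ if
$s_k(\bc)\le s_k(\bc')$ for all $k$.

A partition has \emph{type $C$} if its odd parts have even multiplicity. It has
\emph{type $B$} (resp.\ \emph{$D$}) if its size is odd (resp.\ even) and its
positive even parts have even multiplicity. Such partitions label the nilpotent
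orbits. The only exception is that a \emph{very even} partition, meaning one of
type $D$ with all parts even, labels two orbits \cite[\S5.1]{CM}.

The \emph{$X$-collapse} $\bd_X$ is the largest partition of type $X$ and size
$|\bd|$ that is $\le\bd$. For $X=D$ it is reached by repeating the following step
\cite[Lemma 6.3.3]{CM}. Let $u$ be the largest positive even part of odd
multiplicity and $v\ge0$ the largest part smaller than $u-1$, and replace $u,v$ by
$u-1,v+1$.

\subsection{Symbols}\label{sec:symbols}

We refer to \cite[\S\S6.3, 10.1]{CM} and \cite[Proposition 17]{BV}. Let $\bd$ be a
partition of type $X$ or a shape $p(x^-)$. Take a large integer $N$, odd if
$X=B,C$ and even if $X=D$. Sort the numbers $d_k+N-k$ $(1\le k\le N)$ by parity
into two decreasing rows, and replace each number $u$ by $\lfloor u/2\rfloor$. The
result is the \emph{symbol} of $\bd$. Its rows have lengths $\lceil N/2\rceil$ and
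$\lfloor N/2\rfloor$. In weakly decreasing order, its entries are
\begin{equation}\label{entries}
\Big\lfloor\frac{d_k+N-k}2\Big\rfloor=d_k^X+\Big\lfloor\frac{N-k}2\Big\rfloor
\qquad(1\le k\le N).
\end{equation}
Subtracting $(\dots,2,1,0)$ from each row gives the \emph{bipartition}
$(\alpha,\beta)$ of $\bd$. If $N$ is odd, $\alpha$ comes from the longer row. If
$N$ is even, the rows are unordered and we take $|\alpha|\ge|\beta|$.

Dealing the entries \eqref{entries} alternately into two rows gives the
\emph{special} symbol with these entries. It is the symbol of a unique partition
$H_X(\bd)$ of type $X$. This partition is \emph{special}: its transpose has type
$B$ if $X=B$, and type $C$ if $X=C,D$.

\subsection{Springer correspondence}

The symmetric group $S_n$, the group $W_n$ of signed permutations, and its
subgroup $W_n'$ of elements with an even number of sign changes act on
$\mathbb C[t_1,\dots,t_n]$. For an irreducible representation $\pi$ of a
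reflection subgroup, let $R(\pi)$ be the $\pi$-isotypic component in the lowest
degree in which $\pi$ occurs. Adjoining an invariant variable does not change
$R(\pi)$, so we may use $n$ variables for $\mathfrak{sl}(n,\mathbb C)$ as well.

For a partition $\alpha$ of $a$, fill its columns successively with
$t_1,\dots,t_a$. Let $\Delta_\alpha(t_1,\dots,t_a)$ be the product of the
Vandermonde determinants of the columns. The following models go back to Specht,
Macdonald \cite{Ma} and Lusztig.

\begin{Prop}[{\cite[\S\S11.2, 11.4]{Ca}}]\label{specht}
The irreducible representations of $S_n$ are the $\pi_\alpha$ with $|\alpha|=n$,
and those of $W_n$ are the $\pi_{(\alpha,\beta)}$ with $|\alpha|+|\beta|=n$. The
modules $R(\pi_\alpha)$ and $R(\pi_{(\alpha,\beta)})$ are irreducible. With
$a=|\alpha|$, they are generated respectively by $\Delta_\alpha$ and by
\begin{equation}\label{spechtB}
\Delta_\alpha(t_1^2,\dots,t_a^2)\,\Delta_\beta(t_{a+1}^2,\dots,t_n^2)\,
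t_{a+1}\cdots t_n .
\end{equation}
An irreducible constituent of $\pi_{(\alpha,\beta)}|_{W_n'}$ occurs in no
irreducible representation of $W_n$ other than $\pi_{(\alpha,\beta)}$ and
$\pi_{(\beta,\alpha)}$.
\end{Prop}

Let $E_\cO$ be the Springer representation of an orbit $\cO$ with the trivial
local system, normalized so that the zero orbit gives the sign representation. The
map $\cO\mapsto E_\cO$ is injective. Of the two orbits with a given very even
partition, numeral I goes to the one induced from the Levi subalgebra
$\mathfrak{gl}(n,\mathbb C)$ with roots $\varepsilon_i-\varepsilon_j$. This is the
convention of \cite{BMW}.

\begin{Prop}[{\cite{Sh,LS}; see \cite[\S10.1]{CM}}]\label{springer}
Let $\cO$ have partition $\bd$.
\begin{enumerate}
\item In type $A$ we have $E_\cO=\pi_\bd$.
\item Let $(\alpha,\beta)$ be the bipartition of $\bd$. Then $E_\cO$ is
$\pi_{(\alpha,\beta)}$ in types $B$ and $C$, and an irreducible constituent of
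$\pi_{(\alpha,\beta)}|_{W_n'}$ in type $D$.
\item If $X=D$ and $\bd=2\bc$ is very even, then $R(E_\cO)$ is generated by
$\Delta_\bc(t_1,\dots,t_n)$ for numeral $\mathrm I$, and by
$\Delta_\bc(t_1,\dots,t_{n-1},-t_n)$ for numeral $\mathrm{II}$.
\end{enumerate}
\end{Prop}

\subsection{Integral Weyl group}

The roots $\gamma$ with $\langle\lambda,\gamma^\vee\rangle\in\mathbb Z$ form a
root system $\Phi_{[\lambda]}$, with Weyl group $W_{[\lambda]}$. Let $w$ be the
shortest element of $W_{[\lambda]}$ for which $w^{-1}\lambda$ is antidominant. Let
$\pi(\lambda)$ be the special representation of $W_{[\lambda]}$ attached to the
two-sided cell of $w$, normalized so that $w=1$ gives the trivial representation.

\begin{Prop}[{\cite[Theorem 3.10]{Jo}}]\label{joseph}
We have $E_{\cO(\lambda)}=j_{W_{[\lambda]}}^W\pi(\lambda)$, where $W$ is the Weyl
group of $\fg$. That is, $R(\pi(\lambda))$ generates the $W$-module
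$R(E_{\cO(\lambda)})$.
\end{Prop}

As usual, singular weights are included by the translation principle; see
\cite[Chapter 7]{Hu} and \cite[Lemma 5.2]{BBM}. The last fact we need describes
the cells of a single classical Weyl group.

\begin{Prop}[\cite{BV,BX,BXX}]\label{cells}
Let $x$ be an integral weight of a classical root system, in standard coordinates.
In type $A$ we have $\pi(x)=\pi_{p(x)}$. In type $X=B,C,D$ we have
$\pi(x)=E_{\cO(x)}$, and $\cO(x)$ has partition $H_X(p(x^-))$.
\end{Prop}

\begin{proof}
In type $A$, the cell of $w$ is given by its Robinson--Schensted shape, which is
$p(x)$ by \cite[Lemma 4.5]{BX}. In the other types, view $w$ as a signed
permutation as in \cite{BXX}, and let $\bq$ be the shape of
$(-w(n),\dots,-w(1),w(1),\dots,w(n))$. By \cite[Proposition 17, Theorem 18]{BV},
$\pi(x)$ corresponds to the special symbol with the same entries as the symbol of
$\bq$. By \cite[Lemmas 5.2, 5.3 and Theorem 4.10]{BXX}, the shapes $\bq$ and
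$p(x^-)$ are equal in types $B$ and $C$, and have the same boxes $(k,l)$ with
$k+l$ even in type $D$. Hence $H_X(\bq)=H_X(p(x^-))$ by \eqref{entries}. Finally
$\pi(x)=E_{\cO(x)}$ by Proposition \ref{joseph}.
\end{proof}

\section{Representations of classical Weyl groups and their contents}
\label{sec:content}

\begin{Defff}
The \emph{content} of a monomial in a given set of variables is the sequence $\bc$
in which $c_k$ is the number of variables with exponent $k-1$. A nonzero
polynomial has content $\bc$ if all its monomials do. A space of polynomials has
content $\bc$ if all its nonzero elements do.
\end{Defff}

Signed permutations of the variables preserve contents. Contents add when
polynomials in disjoint sets of variables are multiplied. A Vandermonde
determinant has content $(1,\dots,1)$, so $\Delta_\alpha$ has content $\alpha$.

\begin{Lem}\label{content}
The space $R(\pi_\alpha)$ has content $\alpha$, and $R(\pi_{(\alpha,\beta)})$ has
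content $(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)$. If $|\alpha|>|\beta|$ or
$\alpha=\beta$, then $R(E)\subseteq R(\pi_{(\alpha,\beta)})$ for each irreducible
constituent $E$ of $\pi_{(\alpha,\beta)}|_{W_n'}$.
\end{Lem}

\begin{proof}
The generators in Proposition \ref{specht} have the stated contents. In each
degree, the $E$-isotypic component lies in the sum of the isotypic components of
$\pi_{(\alpha,\beta)}$ and $\pi_{(\beta,\alpha)}$. By \eqref{spechtB}, the lowest
degree of $\pi_{(\beta,\alpha)}$ exceeds that of $\pi_{(\alpha,\beta)}$ by
$|\alpha|-|\beta|$. The last assertion follows.
\end{proof}

\section{Halves of partitions and nilpotent orbits}\label{sec:half}

Let $\bar k\in\{0,1\}$ denote the residue of $k$ modulo $2$.

\begin{Defff}
Let $\bd$ be any partition, of odd size if $X=B$ and of even size if $X=C,D$. Its
\emph{half} $\bc=h_X(\bd)$ and its \emph{remainders} $r_k=r_k^X(\bd)\in\{0,1\}$
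are defined by division with remainder:
\begin{equation}\label{half}
s_k(\bd)=2s_k(\bc)+\epsilon\bar k+r_k\qquad(k\ge0).
\end{equation}
\end{Defff}

Subtracting consecutive equations gives
\begin{equation}\label{diff}
2c_k+(-1)^{k-1}\epsilon=d_k-r_k+r_{k-1}\qquad(k\ge1).
\end{equation}

\subsection{The half of a partition of type $X$}

\begin{Lem}\label{basic}
Let $\bd$ have type $X$, and let $\bc=h_X(\bd)$.
\begin{enumerate}
\item If $r_k=1$, then $d_k=d_{k+1}$ and $r_{k-1}=r_{k+1}=0$.
\item If $X=D$, then $c_k\ge c_{k+1}$ for all odd $k$. Equality holds for all odd
$k$ if and only if $\bd$ is very even, and then $\bd=2\bc$.
\item The bipartition of $\bd$ is $((c_1,c_3,\dots),(c_2,c_4,\dots))$.
\item If $\cO$ has partition $\bd$, then $R(E_\cO)$ has content $\bc$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We have $r_0=0$. By \eqref{diff}, $r_k\ne r_{k-1}$ exactly when
$d_k\not\equiv\epsilon\pmod 2$. The parts of this parity fall into consecutive
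equal pairs; in types $B$ and $D$ they include the infinite string of zeros. So
$r_k=1$ exactly when $k$ is the first row of such a pair.

(2) For odd $k$, \eqref{diff} gives
\[
2(c_k-c_{k+1})=(d_k-d_{k+1})+2(1-r_k)+r_{k-1}+r_{k+1}\ge0 .
\]
If this vanishes for all odd $k$, then $r_k=\bar k$ for all $k$, so $\bd=2\bc$ by
\eqref{half}. Conversely, if $\bd$ is very even, then $\bd=2\bc$ by \eqref{half},
and $d_k=d_{k+1}$ for odd $k$.

(3) Put $u_k=2c_k+(-1)^{k-1}\epsilon+N-k$ for $1\le k\le N$, and note that $r_N=0$
and $c_k=0$ for $k>N$. By (1) and \eqref{diff}, the list $(u_k)$ arises from the
decreasing list $(d_k+N-k)$ by exchanging the terms $k$ and $k+1$ whenever
$r_k=1$. The parity of $u_k$ alternates, so the rows of the symbol come from
$u_1>u_3>\cdots$ and $u_2>u_4>\cdots$. By the choice of the parity of $N$, we have
$\lfloor u_k/2\rfloor=c_k+\lfloor(N-k)/2\rfloor$ in all three types. Subtracting
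$(\dots,2,1,0)$ from each row therefore leaves the stated pair. In type $D$ it is
in the right order by (2).

(4) Combine (2) and (3) with Proposition \ref{springer} and Lemma \ref{content}.
\end{proof}

\begin{Lem}\label{collapse}
Let $\bd$ have type $X$, and let $\be$ be any partition of the same size with
$h_X(\be)=h_X(\bd)$. Then $\bd=\be_X$.
\end{Lem}

\begin{proof}
Let $\bff$ have type $X$ and let $\bg$ be any partition of the same size. We claim
that
\[
\bff\le\bg\iff h_X(\bff)\le h_X(\bg).
\]
The forward implication holds because rounding down preserves inequalities.
Conversely, assume $h_X(\bff)\le h_X(\bg)$. If $r_k^X(\bff)=0$, then
$s_k(\bff)\le s_k(\bg)$ by \eqref{half}. If $r_k^X(\bff)=1$, then Lemma
\ref{basic}(1) and the case just treated give
\[
2s_k(\bff)=s_{k-1}(\bff)+s_{k+1}(\bff)\le s_{k-1}(\bg)+s_{k+1}(\bg)\le2s_k(\bg).
\]
This proves the claim. Hence $\bd$ and $\be$ dominate the same partitions of type
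$X$, and the largest of these is $\bd$.
\end{proof}

\subsection{Special and metaplectic special partitions}

The multiplicity of $j$ in $\bd^*$ is $d_j-d_{j+1}$. Since
$|\bd|-s_k(\bd)=(d_{k+1}+d_{k+2})+(d_{k+3}+d_{k+4})+\cdots$, we obtain
\begin{equation}\label{parity}
s_k(\bd)\equiv|\bd|\pmod 2\quad
\begin{cases}
\text{for all odd $k$,}&\text{if $\bd^*$ has type $B$ or $D$,}\\
\text{for all even $k$,}&\text{if $\bd^*$ has type $C$.}
\end{cases}
\end{equation}

\begin{Lem}\label{carry}
We have $h_X(\bd_\lambda)=h_X(\bp_0)+h_C(\bp_\hf)+\bp_1+\dots+\bp_m$.
\end{Lem}

\begin{proof}
Add the equations \eqref{half} for $\bp_0$ in type $X$ and for $\bp_\hf$ in type
$C$ to $2\sum_is_k(\bp_i)$. The result is the equation \eqref{half} for
$\bd_\lambda$, provided that $r_k^X(\bp_0)+r_k^C(\bp_\hf)\le1$. If $X=B$, the
transposes of $\bp_0$ and $\bp_\hf$ have types $B$ and $C$. If $X=C,D$, they have
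types $C$ and $D$. In both cases \eqref{parity} shows that one of the two
remainders vanishes for all odd $k$ and the other for all even $k$.
\end{proof}

\begin{Lem}\label{meta}
We have $h_C(\bp_\hf)=h_{X'}(\bb)$, and $\bp_\hf$ has type $C$.
\end{Lem}

\begin{proof}
If $X=B$, then $\bb$ and $\bp_\hf$ have the same symbol, and Lemma \ref{basic}(3)
applies. Otherwise write $\bmm=\bp_\hf=((\bb^*)_D)^*$, and collapse $\bb^*$ as in
\S\ref{sec:orbits}. On the transposed diagram, a step moves one box from row $u$
to row $v+1$, so it raises $s_k$ by one for $v<k<u$. The next value of $u$ is at
most $v+1$, so these intervals are disjoint. Thus $s_k(\bmm)$ is $s_k(\bb)$ or
$s_k(\bb)+1$. By \eqref{parity}, $s_k(\bb)$ is even for even $k$, and $s_k(\bmm)$
is even for odd $k$. Therefore
\[
\lfloor s_k(\bmm)/2\rfloor=\lfloor(s_k(\bb)+\bar k)/2\rfloor\quad\text{for all }k,
\]
which says that $h_C(\bmm)=h_D(\bb)$.

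It remains to check the type of $\bmm$, which is needed only for the wording of
Theorem \ref{thmBip}. Suppose that $s_k(\bmm)$ is odd and $m_k>m_{k+1}$. Then $k$
is even, $s_k(\bmm)>s_k(\bb)$, and $m_k-m_{k+1}$ is even. Moving a box from row
$k$ to row $k+1$ gives a partition $\bmm'$ with $\bb\le\bmm'<\bmm$ whose transpose
still has type $D$. This contradicts the maximality of $(\bb^*)_D$. So $s_k(\bmm)$
is even whenever $m_k>m_{k+1}$, which means that $\bmm$ has type $C$.
\end{proof}

\section{The annihilator varieties for classical types}\label{sec:proof}

The root system $\Phi_{[\lambda]}$ is an orthogonal sum, with one summand for each
of the subsequences into which $\lambda$ was split. The group $W_{[\lambda]}$, the
element $w$ and the representation $\pi(\lambda)$ factor accordingly, and the
factors act on disjoint sets of variables. Choose a nonzero polynomial in $R(\pi)$
for each factor $\pi$ of $\pi(\lambda)$, taking $1$ for an empty subsequence. The
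product $f$ of these polynomials lies in $R(\pi(\lambda))$. By Proposition
\ref{joseph},
\begin{equation}\label{product}
f\in R(E_{\cO(\lambda)}).
\end{equation}
Let $\bp$ be the partition of $\cO(\lambda)$. We compute the content of $f$ in two
ways.

\subsection{Type $A$}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{cells} and Lemma \ref{content}, the factors of $f$ have
contents $p(\lambda_{Y_i})$. By \eqref{product}, $f$ lies in $R(\pi_\bp)$ and so
has content $\bp$. Hence $\bp=\sum_ip(\lambda_{Y_i})$.
\end{proof}

\subsection{Types $B$, $C$ and $D$}

\begin{proof}[Proof of Theorem \ref{thmBip} and of the first assertion of Theorem
\ref{thmPart}]
Write $f=f_0f_\hf f_1\cdots f_m$. The summands of $\Phi_{[\lambda]}$ for
$\lambda_{(0)}$ and $\lambda_{(\hf)}$ are the standard root systems of types $X$
and $X'$. By Proposition \ref{cells} and Lemma \ref{basic}(4), $f_0$ and $f_\hf$
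have contents $h_X(\bp_0)$ and $h_{X'}(\bb)$.

For $\lambda_{Y_i}$, let $j_1<\dots<j_l$ and $k_1<\dots<k_\nu$ be the positions in
$\lambda$ of the entries $y_1,\dots,y_l$ and $z_1,\dots,z_\nu$. The positive roots
of this summand are the differences, earlier minus later, of the vectors
\[
\varepsilon_{j_1},\dots,\varepsilon_{j_l},
-\varepsilon_{k_\nu},\dots,-\varepsilon_{k_1}.
\]
So the summand has type $A$, and in these coordinates the weight is
$\tilde\lambda_{Y_i}$. By Propositions \ref{cells} and \ref{specht} we may take
\begin{equation}\label{fi}
f_i=\Delta_{\bp_i}(t_{j_1},\dots,t_{j_l},-t_{k_\nu},\dots,-t_{k_1}),
\end{equation}
which has content $\bp_i$.

On the other hand, $f$ has content $h_X(\bp)$ by \eqref{product} and Lemma
\ref{basic}(4). Hence
\begin{equation}\label{main}
h_X(\bp)=h_X(\bp_0)+h_{X'}(\bb)+\bp_1+\dots+\bp_m .
\end{equation}
By Lemmas \ref{basic}(3) and \ref{meta}, the odd-numbered and even-numbered terms
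of \eqref{main} give Theorem \ref{thmBip}. By Lemmas \ref{carry} and \ref{meta},
the right side of \eqref{main} is $h_X(\bd_\lambda)$. So $\bp=(\bd_\lambda)_X$ by
Lemma \ref{collapse}.
\end{proof}

\subsection{Very even orbits}

\begin{proof}[End of the proof of Theorem \ref{thmPart}]
Let $X=D$ and let $\bp$ be very even. By Lemma \ref{basic}(2), every summand $\bc$
on the right of \eqref{main} satisfies $c_k\ge c_{k+1}$ for odd $k$, and the sum
satisfies these inequalities with equality. So every summand does. Hence $\bp_0$,
$\bb$ and all the $2\bp_i$ are very even or empty. Then $\bb^*$ already has type
$D$, so $\bp_\hf=\bb$, and \eqref{main} reads
$\bp/2=\bp_0/2+\bp_\hf/2+\sum_i\bp_i$.

Choose for $f_0$ and $f_\hf$ the generators in Proposition \ref{springer}(3), and
keep the $f_i$ of \eqref{fi}. Each factor of $f$ is now a product of Vandermonde
determinants in which some variables are negated. The number of negated variables
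is odd exactly when the corresponding partition carries the numeral II. Adding
partitions unites their columns, so $f=\sigma\Delta_{\bp/2}$ for some
$\sigma\in W_n$ whose number of sign changes is congruent to $k(\lambda)$ modulo
$2$. Thus $f$ is $W_n'$-conjugate to $\Delta_{\bp/2}(t_1,\dots,t_n)$ if
$k(\lambda)$ is even, and to $\Delta_{\bp/2}(t_1,\dots,t_{n-1},-t_n)$ if
$k(\lambda)$ is odd. By \eqref{product} and Proposition \ref{springer}(3),
$\cO(\lambda)$ has numeral I in the first case and II in the second.
\end{proof}

\begin{ex}
Let $\fg=\mathfrak{so}(12,\mathbb C)$ and $\lambda=(-1,0.5,1.3,-2,0.7,1.5)$. The
subsequences are $(-1,-2)$, $(0.5,1.5)$ and $(1.3,0.7)$, and
\[
f=(t_1-t_4)(t_2+t_6)(t_3+t_5).
\]
This polynomial has content $(3,3)$ and two negated variables. So $\cO(\lambda)$
has partition $[6,6]$ and numeral I.
\end{ex}

\section{Hollow diagram algorithm}\label{sec:hollow}

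\begin{proof}[Proof of Theorem \ref{thmHollow}]
Let $\bq=p(x^-)$. By \eqref{entries} and the definition of the special symbol,
$H_X(\bq)$ has bipartition $((q_1^X,q_3^X,\dots),(q_2^X,q_4^X,\dots))$. In type
$D$ this is the right order, since $q_k^D\ge q_{k+1}^D$ for odd $k$. Lemma
\ref{basic}(3) gives $h_X(H_X(\bq))=\bq^X$. So \eqref{main} says that the sequence
$\bc$ of the theorem is $h_X(\bd)$, where $\bd=\bp_\lambda$.

By \eqref{diff} we have $e_k=d_k-r_k+r_{k-1}$. If $r_k=0$, then
$e_k\ge d_k\ge d_{k+1}\ge e_{k+1}$. If $r_k=1$, then $d_k=d_{k+1}$ and
$(e_k,e_{k+1})=(d_k-1,d_k+1)$ by Lemma \ref{basic}(1). These pairs are disjoint by
the same lemma, and $e_k=d_k$ outside them. Averaging each pair therefore returns
$\bd$.
\end{proof}

When all entries of $\lambda$ are integers, Theorem \ref{thmHollow} computes
$H_X(\bq_0)$. When $X=C$ and all entries lie in $\hf+\mathbb Z$, it computes the
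metaplectic special partition. So this one rule also gives the output of each of
the four H-algorithms of \cite[\S8]{BMW}.

\begin{thebibliography}{BGWX25}

\bibitem[AHS11]{AHS} P. N. Achar, A. Henderson and E. Sommers, \emph{Pieces of
nilpotent cones for classical groups}, Represent. Theory 15 (2011), 584--616.

\bibitem[BGWX25]{BGWX} Z. Bai, F. Gao, Y. Wang and X. Xie, \emph{Gelfand--Kirillov
dimensions and annihilator varieties of highest weight modules of exceptional Lie
algebras}, arXiv:2509.24346.

\bibitem[BJL26]{BJL} Z. Bai, J. Jiang and Y. Luan, \emph{A new proof for the
partition algorithm of the annihilator varieties of highest weight modules},
arXiv:2606.11790.

\bibitem[BMW23]{BMW} Z. Bai, J.-J. Ma and Y. Wang, \emph{On the annihilator variety
of a highest weight module for classical Lie algebras}, arXiv:2304.03475.

\bibitem[BXX23]{BXX} Z. Bai, W. Xiao and X. Xie, \emph{Gelfand--Kirillov dimensions
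and associated varieties of highest weight modules}, Int. Math. Res. Not. IMRN
(2023), 8101--8142.

\bibitem[BX19]{BX} Z. Bai and X. Xie, \emph{Gelfand--Kirillov dimensions of highest
weight Harish-Chandra modules for $SU(p,q)$}, Int. Math. Res. Not. IMRN (2019),
4392--4418.

\bibitem[BMSZ23]{BMSZ} D. Barbasch, J.-J. Ma, B. Sun and C.-B. Zhu, \emph{Special
unipotent representations of real classical groups: counting and reduction to good
parity}, arXiv:2205.05266v3.

\bibitem[BV82]{BV} D. Barbasch and D. A. Vogan, \emph{Primitive ideals and orbital
integrals in complex classical groups}, Math. Ann. 259 (1982), 153--199.

\bibitem[BB82]{BB} W. Borho and J.-L. Brylinski, \emph{Differential operators on
homogeneous spaces. I}, Invent. Math. 69 (1982), 437--476.

\bibitem[BBM89]{BBM} W. Borho, J.-L. Brylinski and R. MacPherson, \emph{Nilpotent
orbits, primitive ideals, and characteristic classes}, Progr. Math. 78,
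Birkh\"auser, 1989.

\bibitem[Ca85]{Ca} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes
and complex characters}, Wiley, 1985.

\bibitem[CM93]{CM} D. H. Collingwood and W. M. McGovern, \emph{Nilpotent orbits in
semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[Hu08]{Hu} J. E. Humphreys, \emph{Representations of semisimple Lie
algebras in the BGG category $\mathcal O$}, Grad. Stud. Math. 94, Amer. Math. Soc.,
2008.

\bibitem[Jo85]{Jo} A. Joseph, \emph{On the associated variety of a primitive
ideal}, J. Algebra 93 (1985), 509--523.

\bibitem[Lu09]{Lu09} G. Lusztig, \emph{Unipotent classes and special Weyl group
representations}, J. Algebra 321 (2009), 3418--3449.

\bibitem[LS79]{LS} G. Lusztig and N. Spaltenstein, \emph{Induced unipotent
classes}, J. London Math. Soc. (2) 19 (1979), 41--52.

\bibitem[Ma72]{Ma} I. G. Macdonald, \emph{Some irreducible representations of Weyl
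groups}, Bull. London Math. Soc. 4 (1972), 148--150.

\bibitem[Sh79]{Sh} T. Shoji, \emph{On the Springer representations of the Weyl
groups of classical algebraic groups}, Comm. Algebra 7 (1979), 1713--1745.

\bibitem[So01]{So} E. Sommers, \emph{Lusztig's canonical quotient and generalized
duality}, J. Algebra 243 (2001), 790--812.

\bibitem[Wa01]{Wa} J.-L. Waldspurger, \emph{Int\'egrales orbitales nilpotentes et
endoscopie pour les groupes classiques non ramifi\'es}, Ast\'erisque 269 (2001).

\end{thebibliography}

\end{document}
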